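\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{defin}[theo]{Definition}
\newtheorem{cond}[theo]{Condition}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\calP}{\mathcal P}
\newcommand{\Pt}{\tilde P}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\title{Scaling Limit of the Fleming-Viot Multi-Colour Process\\ with Arbitrary Killing, under Sharp Moment Conditions}
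\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tough proved that the colours in an $N$-particle Fleming-Viot system evolve on the timescale $N$ as a measure-valued Wright-Fisher process, for two classes of diffusions in smooth bounded domains. We prove this for general killed Markov processes, with no spectral gap, regularity or non-explosion hypothesis. Beyond mixing, it suffices that the principal eigenfunction $\phi$ be bounded. It also suffices that $\phi\in L^p$ and $\sup_te^{\lambda t}\Pm_\cdot(\tau_\partial>t)\in L^q$ under the quasi-stationary distribution, with $p\geq2$ and $1/p+1/q\leq1$. For every pair with $1/p+1/q>1$ we give a counterexample. In particular, finiteness of the limiting rate does not suffice.
\end{abstract}

\section{Introduction and main result}

In the Fleming-Viot particle system of Burdzy, Ho{\l}yst and March \cite{BHM}, $N$ particles move as independent copies of a killed Markov process, and each killed particle is replaced by a copy of a survivor. Tough \cite{Tough} showed that inherited colours converge, after the time change $t\mapsto Nt$, to a Wright-Fisher process. He treated reflected diffusions with smooth soft killing and Brownian motion killed at the boundary, both in bounded $C^\infty$ domains. This paper extends his theorem to general killed processes, and determines the moment conditions under which it holds.

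Let $X$ be a Borel right process on a Polish space $E$. At its killing time $\tau_\partial$ it is sent to an isolated cemetery point, at which all functions vanish.

\begin{cond}\label{cond:X}
(i) For all $x\in E$ and $t>0$, $X$ is $\Pm_x$-almost surely continuous at $t$.

(ii) There are $\lambda>0$, $\pi\in\calP(E)$ and a Borel function $\phi:E\to(0,\infty)$ with $\pi(\phi)=1$ such that the semigroup $\Pt_tf(x):=e^{\lambda t}\E_x[f(X_t)]$ satisfies $\pi\Pt_t=\pi$, $\Pt_t\phi=\phi$ and
\begin{equation}\label{eq:mixing}
\Pt_tf\to\pi(f)\phi\quad\text{in $L^1(\pi)$ as $t\to\infty$, for every bounded Borel $f$.}
\end{equation}
\end{cond}

Thus $\pi$ is a quasi-stationary distribution (QSD). Since $\Pt_t$ is a contraction of $L^1(\pi)$, \eqref{eq:mixing} extends to all $f\in L^1(\pi)$. We put
\[
h_t(x):=\Pt_t1(x)=e^{\lambda t}\Pm_x(\tau_\partial>t),\qquad h_*:=\sup_{t\geq0}h_t,\qquad \Theta:=2\lambda\,\pi(\phi^2).
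\]

\subsection{The Fleming-Viot multi-colour process}

\begin{defin}
Let $(\K,d)$ be a complete separable metric space of colours. The multi-colour process consists of $N\geq2$ particles $(X^i_t,\eta^i_t)\in E\times\K$. Between killings, the positions are independent copies of $X$ and the colours are constant. A killed particle at once takes the position and colour of one of the other $N-1$ particles, chosen uniformly. We write $\tau_n$ for the time of the $n$th killing, $\tau_\infty:=\lim_n\tau_n$, and for $t<\tau_\infty$,
\[
J^N_t:=\frac{\#\{n:\tau_n\leq t\}}N,\quad m^N_t:=\frac1N\sum_i\delta_{X^i_t},\quad\chi^N_t:=\frac1N\sum_i\delta_{\eta^i_t},\quad\Y^N_t:=\frac{\sum_i\phi(X^i_t)\delta_{\eta^i_t}}{\sum_i\phi(X^i_t)}.
\]
\end{defin}

Condition \ref{cond:X}(i) excludes simultaneous killings. We allow $\tau_\infty<\infty$, and give these four processes arbitrary fixed values from then on. The initial configuration may be random.

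\begin{cond}\label{cond:init}
(i) The random variables $1/m^N_0(\phi)$ are tight.

(ii) Let $\mu^N:=\E[m^N_0]$. For every $\eps>0$ there are $C,t_0<\infty$ such that $\mu^N\Pt_t(A)\leq C\pi(A)+\eps$ for all Borel $A$, $t\geq t_0$ and $N$. If $\phi$ is unbounded, we require this with $\eps=0$.
\end{cond}

Independent positions with law $\pi$ always satisfy this condition.

\subsection{The Wright-Fisher process}

Following \cite{Tough}, we call the neutral Fleming-Viot superprocess without mutation \cite{EK93} the \emph{Wright-Fisher process}. With rate $\theta$, it is the continuous $\calP(\K)$-valued process $\nu$ such that, for every finite Borel partition $(A_a)$ of $\K$, the $p_a=\nu(A_a)$ are martingales with $d\langle p_a,p_b\rangle=\theta p_a(\delta_{ab}-p_b)\,dt$.

Let $d_w$ be the Wasserstein metric on $\calP(\K)$ built from $d\wedge1$, and let $\Psi_\eps(x,y):=(1-d(x,y)/\eps)_+$. We write $\calP_a(\K)$ for $\calP(\K)$ with the weak atomic metric of \cite{EK94},
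\[
d_a(\mu,\nu):=d_w(\mu,\nu)+\sup_{0<\eps\leq1}|\mu^{\otimes2}(\Psi_\eps)-\nu^{\otimes2}(\Psi_\eps)|.
\]

\subsection{Main result}

\begin{theo}\label{theo:main}
Assume Conditions \ref{cond:X} and \ref{cond:init}, and one of the following:
\begin{itemize}
\item[(A)] $\phi$ is bounded;
\item[(B)] $\phi\in L^p(\pi)$ and $h_*\in L^q(\pi)$, where $2\leq p<\infty$ and $1/p+1/q\leq1$.
\end{itemize}
Suppose that $d_a(\Y^N_0,\nu^0)\to0$ in probability, with $\nu^0$ deterministic. Let $\nu$ be a Wright-Fisher process of rate $\Theta$ started from $\nu^0$, let $B$ be an independent Brownian motion, and put
\[
\hat J^N_s:=J^N_s-\lambda s+\log m^N_0(\phi),\qquad \hat J_t:=(\Theta/2-\lambda)t+\sqrt{\Theta-\lambda}\,B_t.
\]
Then the following hold as $N\to\infty$, for every $T<\infty$.
\begin{enumerate}
\item $\Pm(\tau_\infty>NT)\to1$, and $(\Y^N_{Nt})_{t\leq T}\to(\nu_t)_{t\leq T}$ in distribution in $D([0,T];\calP_a(\K))$.
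\item If $t^N_i\to t_i\in[0,\infty)$ and $Nt^N_i\to\infty$ for $1\leq i\leq n$, then
\[
\big(\chi^N_{Nt^N_i},\hat J^N_{Nt^N_i}\big)_{i\leq n}\to\big(\nu_{t_i},\hat J_{t_i}\big)_{i\leq n}\quad\text{in distribution in }(\calP_a(\K)\times\R)^n.
\]
\item If the convergence in \eqref{eq:mixing} is uniform on $E$ for each bounded $f$, then $(\chi^N_{Nt},\hat J^N_{Nt})_t\to(\nu_t,\hat J_t)_t$ in distribution in $D([T',T];\calP_a(\K)\times\R)$, for every $T'\in(0,T)$.
\end{enumerate}
\end{theo}

One would like to replace (A) and (B) by $\Theta<\infty$. This is impossible. No finite moment of $\phi$ suffices by itself, and the range of exponents in (B) cannot be enlarged.

\begin{theo}\label{theo:sharp}
Let $2\leq p<\infty$ and $q\geq1$ satisfy $1/p+1/q>1$. There is a process satisfying Condition \ref{cond:X}, with killing rate at most $2$, $\phi\in L^p(\pi)$ and $h_*\in L^q(\pi)$, which has the following property. Start the particles independently from $\pi$, with independent fair colours in $\{0,1\}$. Then there are $c>0$ and, along a subsequence of $N$, times $s_N\to\infty$ with $s_N/N\to0$ such that
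\[
\Pm\big(\chi^N_{s_N}(\{0\})\geq\tfrac12+c\big)\geq c.
\]
So the convergence of the colours in Theorem \ref{theo:main}(2) fails, whatever finite rate is put in place of $\Theta$.
\end{theo}

Sharpness here refers to the class of all processes with given exponents. We do not claim that (A) or (B) is necessary for an individual process, and we do not treat $\Theta=\infty$.

\begin{cor}\label{cor:examples}
Suppose that $d_a(\Y^N_0,\nu^0)\to0$ in probability.
\begin{enumerate}
\item Let $X$ satisfy Condition \ref{cond:X}(i), with $\Pm_x(\tau_\partial<\infty)=1$ and $\Pm_x(\tau_\partial>t)>0$ for all $x,t$. Suppose that the law of $X_t$ given $\tau_\partial>t$ converges in total variation to some $\pi$, exponentially fast and uniformly in the initial law. Then Parts 1--3 of Theorem \ref{theo:main} hold under Condition \ref{cond:init}(i).
\item Let $X$ be Brownian motion killed on leaving a connected open set $D\subseteq\R^d$. If $D$ has finite volume, Parts 1--3 hold under Condition \ref{cond:init}(i). If $D$ is any such set for which a QSD exists, Parts 1--2 hold for initial positions in a fixed compact subset of $D$.
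\item Let $dX=b(X)\,dt+dB$ on $(0,\infty)$ be non-explosive and killed at $0$, with $b\in C^1([0,\infty))$ and speed measure $\mathfrak m$. Suppose that $\Pt_t\phi=\phi$ for some $\lambda>0$ and some continuous positive $\phi\in L^1(\mathfrak m)\cap L^2(\mathfrak m)$, so that $\pi\propto\phi\,\mathfrak m$. If $\Theta<\infty$, Parts 1--2 hold for initial positions in a fixed compact subset of $(0,\infty)$.
\end{enumerate}
\end{cor}

\begin{rmk}
Part 1 contains \cite[Theorems 1.4 and 5.2]{Tough}, and strengthens them from finite-dimensional to pathwise convergence. Indeed, uniform exponential convergence is verified there in both settings. In the first $\phi$ is bounded below, and in the second the hypothesis on the initial mass near the boundary implies Condition \ref{cond:init}(i). Part 3 covers the Ornstein-Uhlenbeck process $b(x)=-x$, for which the result was anticipated in \cite[Section 1.9]{Tough}. There $\lambda=1$, $\phi(x)\propto x$, $\pi(dx)=2xe^{-x^2}dx$ and $\Theta=2/\Gamma(3/2)^2$.
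\end{rmk}

\subsection{Background and related results}

Colours were introduced into the particle system by Grigorescu and Kang \cite{GK}. The tilted measure $\Y^N$, the rate $\Theta$ and the Wright-Fisher limit are due to Tough \cite{Tough}, who adapted an idea of Katzenberger \cite{Katz}. His is the closest work to ours. He lists four requirements for applying his method to other processes: the Feller property, a bounded continuous eigenfunction, attraction of every initial law to the QSD, and tightness of $m^N_t$ throughout a time of order $N$. None is assumed here. Related limits have been obtained for genealogies in sequential Monte Carlo by Brown, Jenkins, Johansen and Koskela \cite{BJJK}, and for neutral fractions in structured populations by Forien, Schertzer, Talyig\'as and Tourniaire \cite{FSTT}.

For Brownian particles in smooth bounded domains, Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} obtained time-uniform estimates on $m^N_t$. Rough domains are different: Lin and Lu \cite{LL} constructed, for each $N\geq3$, a bounded domain in which $\tau_\infty<\infty$ with positive probability. Corollary \ref{cor:examples} applies to these domains too.

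Several of our tools come from elsewhere. The weight $(1-1/N)^{NJ}$, the first martingale in Lemma \ref{lem:mart} and the estimate in Lemma \ref{lem:short}(1) go back to Villemonais \cite{Vill}. Condition \ref{cond:X}(i) is taken from the fixed-time central limit theorem of C\'erou, Delyon, Guyader and Rousset \cite{CDGR}. Sums over distinct pairs of particles are familiar from variance estimation in particle filters \cite{LW}. Size-biasing along a spine is the method of Lyons, Pemantle and Peres \cite{LPP}; for particle systems see \cite{ADH,ADM}. The limit of $\hat J^N$ is an analogue of the lognormal theorem of B\'erard, Del Moral and Doucet \cite{BDD}.

\subsection{Heuristics for the proofs}

We do not try to confine $m^N_t$. Instead we multiply it by a weight $W_t$, which makes its mean explicit and turns its $\phi$-mass into a martingale $Z_t$. At typical times $W\approx Z$. A second exact martingale expresses the fluctuations of each colour through the weighted $\phi^2$-mass multiplied by $W$.

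At exceptional times, $W$ can be very large. This happens when a family that survives for a long time but has small $\phi$ fills the population. Such episodes are harmless unless a particle with large $\phi$ is present during them. Under (A) there is no such particle. Under (B), H\"older's inequality shows that a $\phi$-weighted ancestral line does not cause such episodes. In the counterexample it causes several in succession.

\subsection{Structure of the paper}

Section \ref{sec:notation} sets out the notation and the basic identities. The main estimates are in Section \ref{sec:char}. Theorems \ref{theo:main} and \ref{theo:sharp} are proved in Sections \ref{sec:proof} and \ref{sec:sharp}, and Corollary \ref{cor:examples} in the appendix.

\section{Notation for the proof of Theorem \ref{theo:main}}\label{sec:notation}

This section uses only Conditions \ref{cond:X} and \ref{cond:init}. We drop the superscript $N$, write $(\F_t)$ for the filtration of the particle system, and take $\int_r^s$ over $(r,s]$. For Borel $A\subseteq\K$ put
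\[
W_t:=e^{\lambda t}\Big(1-\frac1N\Big)^{NJ_t},\quad\gamma^A_t(f):=\frac{W_t}N\sum_if(X^i_t)\Ind_{\eta^i_t\in A},\quad Z^A_t:=\gamma^A_t(\phi),\quad y^i_t:=\frac{W_t\phi(X^i_t)}N.
\]
All of these are set to zero from time $\tau_\infty$ on. We omit $A$ when $A=\K$, so that $\Y_t(A)=Z^A_t/Z_t$. We call $y^i$ the \emph{mass} of particle $i$, and put $y^*:=\max_iy^i$. Pathwise,
\begin{gather}
\sup_{r\leq s\leq r+1}W_s\leq e^\lambda W_r,\qquad\int_r^{r+1}W\,dJ\leq e^\lambda W_r,\label{eq:W1}\\
\int_r^sW\,dJ=\Big(1-\frac1N\Big)\Big(W_r-W_s+\lambda\int_r^sW_u\,du\Big).\label{eq:W2}
\end{gather}

\subsection{Two martingales}

A \emph{functional with horizon $t$} is a measurable function $F$ of a colour and a path $(X_u)_{u\leq t}$ which vanishes if $\tau_\partial\leq t$. It may also depend on $\F_0$, on which we then condition. It is \emph{dominated} if $|F|\leq\phi(X_t)$. For $s\leq t$, let $F_s$ be $e^{\lambda(t-s)}$ times the mean of $F$ when the path up to time $s$ is continued by a fresh copy of $X$. For example, $F=f(X_t)$ gives $F_s=\Pt_{t-s}f(X_s)$.

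For bounded or dominated $F$, the process $e^{\lambda s}F_s$ is a c\`adl\`ag martingale along $X$. By Condition \ref{cond:X}(i), the completed filtration of $X$ is left-continuous at each fixed time, so this martingale has no fixed discontinuity. Hence, for independent particles, such martingales never jump simultaneously, nor when another particle is killed.

Let $F^i_s$ be the value of $F_s$ on the ancestral path of particle $i$ at time $s$, and put
\begin{gather*}
\gamma_s(F):=\frac{W_s}N\sum_iF^i_s,\qquad\gamma_s(F\cdot G):=\frac{W_s}N\sum_iF^i_sG^i_s,\qquad\gamma^{(2)}_s(F,G):=\frac{W_s^2}{N^2}\sum_{i\neq j}F^i_sG^j_s,\\
\Lambda_s(F,G):=\frac N{N^2-1}\int_0^s\big[2W\gamma(F\cdot G)-\gamma^{(2)}(F,G)\big]dJ,\qquad\Gamma_s(F):=\frac1N\int_0^sW\gamma(F\cdot F)\,dJ.
\end{gather*}
We have $\gamma^{(2)}(F,G)=\gamma(F)\gamma(G)-W\gamma(F\cdot G)/N$ and $\gamma(F)^2\leq W\gamma(F\cdot F)$. Therefore
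\begin{equation}\label{eq:compare}
d\Gamma(F)\leq d\Lambda(F,F)\leq4\,d\Gamma(F),\qquad d\Lambda(F,G)\leq\frac3NW\gamma(F\cdot G)\,dJ\quad\text{if }F,G\geq0.
\end{equation}

\begin{lem}\label{lem:mart}
For bounded $F,G$ with horizon $t$, the processes $\gamma(F)$ and $\gamma^{(2)}(F,G)-\Lambda(F,G)$ are martingales on $[0,t]$. The first is also a martingale for dominated $F$, and has no jump at $\tau_\infty$.
\end{lem}

\begin{proof}
By independence, both processes are martingales from one replacement up to and including the next killing, if the killed particle is given the value zero. Now consider the replacement. Let $a_i,b_i$ be the values of $WF^i/N$ and $WG^i/N$ at the $N-1$ survivors, before $W$ is updated. Put $S=\sum_{i\neq j}a_ib_j$, $D=\sum_ia_ib_i/(N-1)$ and $c=1-1/N$. After a uniform survivor is duplicated and $W$ is multiplied by $c$, the conditional means of $\gamma(F)$, $\gamma^{(2)}(F,G)$ and $W\gamma(F\cdot G)$ are respectively
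\[
\sum_ia_i,\qquad c^2\Big(\frac{N+1}{N-1}S+2D\Big)=(1-N^{-2})S+2c^2D,\qquad N^2c^2D.
\]
So $\gamma^{(2)}-\Delta\Lambda$ has conditional mean $S$. This proves the martingale property up to each $\tau_n$. Both processes are bounded on $[0,t]$ by \eqref{eq:W1}, and $W_{\tau_n}\to0$ on $\{\tau_\infty\leq t\}$, so we may let $n\to\infty$.

Dominated $F$ follow by monotone convergence. Finally, $Z_{\tau_n\wedge t}\to\E[Z_t\mid\bigvee_n\F_{\tau_n\wedge t}]$. This limit vanishes on $\{\tau_\infty\leq t\}=\bigcap_n\{\tau_n<t\}$, and $|\gamma(F)|\leq Z$.
\end{proof}

In particular $\E\gamma_t=\mu^N\Pt_t$. By Condition \ref{cond:init}(ii), $\E W_t$ and $\E Z_t$ are bounded in $t$ and $N$. Moreover, uniformly in $N$ and in $0\leq f\leq1+\phi$,
\begin{equation}\label{eq:first}
\E\gamma_t(f)\to0\quad\text{as }t\to\infty\text{ and }\pi(f)\to0.
\end{equation}
If $\phi$ is unbounded, let $t_0$ be as in Condition \ref{cond:init}(ii) with $\eps=0$. Otherwise let $t_0=0$.

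\begin{lem}\label{lem:short}
Fix $r<\infty$.
\begin{enumerate}
\item If $F$ is bounded with horizon $t$, and $\rho\in[(t-r)_+,t]$ is a stopping time, then
\[
\E\Big[\sup_{\rho\leq s\leq t}|\gamma_s(F)-\gamma_\rho(F)|^2\Bigm|\F_\rho\Big]\leq C_r\|F\|_\infty^2W_\rho^2/N.
\]
\item The oscillation of $\gamma(F)$ on $[(t-r)_+,t]$ tends to zero in probability as $N\to\infty$, uniformly over dominated $F$ and their horizons $t\geq t_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:mart} and \eqref{eq:compare}, the conditional variance of $\gamma_t(F)$ is at most the conditional mean of $W_t\gamma_t(F\cdot F)/N+4(\Gamma_t(F)-\Gamma_\rho(F))$. Part 1 follows from \eqref{eq:W1} and Doob's inequality. For Part 2, apply Part 1 to $F\Ind_{\phi(X_t)\leq K}$. The remainder is bounded by a non-negative martingale of mean $\E\gamma_t(\phi\Ind_{\phi>K})$, which is uniformly small for large $K$.
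\end{proof}

\subsection{The spine}

Fix an integer horizon $t_*$, and define a finite measure on $\Omega\times\{1,\dots,N\}$ by $\Q(d\omega,\{i\}):=y^i_{t_*}(\omega)\Pm(d\omega)$. The \emph{spine} is the ancestral line of the selected particle. We write $\xi$ for its path and colour, $I_s$ for its index at time $s$, and $\Q[\,\cdot\,]$ for integrals under $\Q$.

Let $H\geq0$ be a bounded function of $\xi$ and $\F_0$, and put $F=\phi(X_{t_*})H$. Let $\sigma\leq t_*$ be a stopping time, and let $V_1,\dots,V_N\geq0$ be $\F_\sigma$-measurable. Applying Lemma \ref{lem:mart} from time $\sigma$, with the particles given distinct inherited labels, we obtain
\begin{equation}\label{eq:spine}
\Q[V_{I_\sigma}H]=\E\Big[\frac{W_\sigma}N\sum_iV_iF^i_\sigma\Big],\qquad\text{in particular}\quad\Q[V_{I_\sigma}]=\E\sum_iV_iy^i_\sigma.
\end{equation}
So the path $\xi$ has law $e^{\lambda t_*}\phi(X_{t_*})\cdot\Pm_{\E\gamma_0}$, which is that of the $Q$-process.

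\begin{lem}\label{lem:volterra}
Let $\mathcal G$ be $\sigma(\xi)$ or $\sigma(\xi)\vee\F_0$, and let $\gamma_0^-$ be $\gamma_0$ without the particle $I_0$. For $r\leq t_*$,
\[
\Q[W_r\mid\mathcal G]\leq2\,\Q[\gamma^-_0(h_r)\mid\mathcal G]+\frac6N\,\Q\Big[\int_0^rW_sh_{r-s}(\xi_s)\,dJ_s\Bigm|\mathcal G\Big].
\]
\end{lem}

\begin{proof}
Take $H$ to be $\mathcal G$-measurable, and regard $F_r$ as a functional with horizon $r$. Let $G=\Ind_{\tau_\partial>r}$, so that $G_s=h_{r-s}(X_s)$. Lemma \ref{lem:mart}, \eqref{eq:compare} and monotone convergence give
\[
\E\gamma^{(2)}_r(F,G)\leq\E\gamma^{(2)}_0(F,G)+\frac3N\E\int_0^rW\gamma(F\cdot G)\,dJ.
\]
Also $\gamma^{(2)}_r(F,G)=(1-1/N)W_r\gamma_r(F)\geq\frac12W_r\gamma_r(F)$. Now apply \eqref{eq:spine} at the times $0$, $r$ and $\tau_n\wedge r$.
\end{proof}

\section{Characterisation of $Z^A_t$}\label{sec:char}

Assume (A) or (B). In this section and in the proof of Proposition \ref{prop:finite}, we move the origin of time to $t_0$. Then $W_0\leq e^{\lambda t_0}$ may be random, which does not affect Section \ref{sec:notation}, and
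\begin{equation}\label{eq:dom}
\E\gamma_0\leq C\pi\quad\text{if $\phi$ is unbounded.}
\end{equation}
By Lemma \ref{lem:short}(2), each $Z^A$ changes by $o(1)$ in probability over the discarded interval.

Fix $T$ and $R\geq1$. Put $t_*:=\lceil NT\rceil+1$, $\sigma_R:=\inf\{s:Z_s>R\}\wedge t_*$ and $\E_R[\,\cdot\,]:=\E[\,\cdot\,;Z_0\leq R]$. Since $Z$ is a non-negative martingale,
\begin{equation}\label{eq:supZ}
\Pm\big(\sup_sZ_s>R\big)\leq C/R.
\end{equation}

\begin{theo}\label{theo:char}
The following hold as $N\to\infty$.
\begin{enumerate}
\item We have $\eps_N:=\sup_\sigma\E_Ry^*_\sigma\to0$, the supremum being over stopping times $\sigma\leq\sigma_R$. Moreover
\begin{equation}\label{eq:tail}
\lim_{K\to\infty}\limsup_{N\to\infty}\E_R\Big[\frac1N\int_0^{\sigma_R}W\gamma(\phi^2\Ind_{\phi>K})\,dJ\Big]=0.
\end{equation}
\item If $F$ is dominated with horizon $t\leq t_*$, and $\rho\leq\rho'\leq\sigma_R\wedge t$ are stopping times, then
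\[
\E_R|\gamma_{\rho'}(F)-\gamma_\rho(F)|\leq\eps_N+\big(4\E_R[\Gamma_{\rho'}(F)-\Gamma_\rho(F)]+5R\eps_N\big)^{1/2}.
\]
\item If $|f|\leq C(1+\phi)$, $A\subseteq\K$ is Borel, and $t=t_N\to\infty$ with $t\leq t_*$, then $\gamma^A_t(f)-\pi(f)Z^A_t\to0$ in probability.
\item Let $(A_a)$ be a finite Borel partition of $\K$. Write $Z^a:=Z^{A_a}$, $F^a:=\phi(X_{t_*})\Ind_{\eta\in A_a}$ and $\Lambda^{ab}:=\Lambda(F^a,F^b)$. Then
\[
\E_R\sup_{s\leq\sigma_R}\Big|\Lambda^{ab}_s-\frac1N\int_0^s\big(\Theta\delta_{ab}Z_uZ^a_u-\lambda Z^a_uZ^b_u\big)du\Big|\to0.
\]
\end{enumerate}
\end{theo}

We begin with two observations. First, $W_j\leq KZ_j+\gamma_j(\Ind_{\phi<1/K})$, and $W_j$ is bounded when $j$ is bounded. So by \eqref{eq:first},
\begin{equation}\label{eq:UI}
\{W_j\Ind_{Z_j\leq R}:j\geq0,\ N\geq2\}\quad\text{is uniformly integrable.}
\end{equation}
Together with \eqref{eq:W1}, this gives
\begin{equation}\label{eq:maxW}
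\E_R\sup_{s\leq\sigma_R}W_s=o(N).
\end{equation}

Secondly, at most one mass $y^i$ jumps upwards at any time, and at a killing the new mass copies an old one. So on $\{Z_0\leq R\}$, for $s\leq\sigma_R$,
\begin{equation}\label{eq:onejump}
Z_s-y^*_s\leq R,\qquad\text{and}\quad Z_s\leq2R\ \text{ if $s$ is a killing time.}
\end{equation}
For dominated $F\geq0$ with horizon $t$, it follows that $\gamma^{(2)}_s(F,F)\leq2R\gamma_s(F)$. Lemma \ref{lem:mart}, \eqref{eq:compare} and monotone convergence then give
\begin{equation}\label{eq:Gamma}
\E_R\Gamma_{\sigma_R\wedge t}(F)\leq2R\,\E_R\gamma_0(F).
\end{equation}
By dominated convergence, $\gamma^{(2)}(F,G)-\Lambda(F,G)$ stopped at $\sigma_R$ is therefore a martingale on $\{Z_0\leq R\}$ for all dominated $F,G$.

\subsection{Proof of Part 1 of Theorem \ref{theo:char}}

If $\phi$ is bounded, \eqref{eq:tail} is trivial, and $\eps_N\to0$ by \eqref{eq:maxW}. So assume (B) and \eqref{eq:dom}. We may take $1/p+1/q=1$. For integers $j<t_*$ put
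\[
\Phi_j:=\sup_{j\leq s\leq j+1}\phi(\xi_s),\qquad H_j:=e^\lambda+\sup_{j\leq s\leq j+1}\Pt_{j+1-s}h_*(\xi_s).
\]
Since $h_*\leq e^\lambda+\Pt_uh_*$ for $u\leq1$, we have $h_*(\xi_s)\leq H_j$ on $[j,j+1]$. By \eqref{eq:dom}, the law of $(\xi_{j+s})_{s\leq1}$ under $\Q$ is at most $C\phi(X_1)\cdot\Pm_\pi$. H\"older's and Doob's inequalities therefore give, uniformly in $j$ and $N$,
\begin{equation}\label{eq:holder}
\Q[H_j]\leq C\big(1+\|\phi\|_{L^p(\pi)}\|h_*\|_{L^q(\pi)}\big),\qquad\Q[\Phi_j;\Phi_j>K]\to0\quad\text{as }K\to\infty.
\end{equation}
The second statement uses only $\phi\in L^2(\pi)$. Let
\[
\mathcal A:=\Big\{\gamma_0(h_*)\leq L,\ \sum_{j<t_*}H_j\leq LN\Big\}.
\]
By Markov's inequality, $\Q(\mathcal A^c,Z_0\leq R)\leq C/L$, where $C$ may now depend on $R$ and $T$. Put $w(r):=\Q[W_r\mid\xi,\F_0]$. On $\mathcal A$, Lemma \ref{lem:volterra} and \eqref{eq:W1} give, for integers $r\leq t_*$,
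\[
w(r)\leq2L+\frac{6e^\lambda}N\sum_{j<r}H_jw(j),\qquad\text{whence}\quad w(r)\leq2L\exp(6e^\lambda L).
\]
By \eqref{eq:holder} it follows that, for fixed $L$ and uniformly in $N$,
\begin{equation}\label{eq:kappa}
\kappa(K,L):=\Q\Big[\Ind_{\mathcal A}\frac{e^\lambda}N\sum_{j<t_*}W_j\Phi_j\Ind_{\Phi_j>K}\Big]\to0\quad\text{as }K\to\infty.
\end{equation}

Let $F=\phi(X_{t_*})\Ind_{\mathcal A}$ and $F'=\phi(X_{t_*})\Ind_{\mathcal A^c}$. Then $\phi(X_s)=F_s+F'_s$, so $\phi(X_s)^2\leq(F'_s)^2+2\phi(X_s)F_s$. We bound the first term by \eqref{eq:Gamma}, and the second by \eqref{eq:spine} and \eqref{eq:W1}. The expectation in \eqref{eq:tail} is then at most $2RC/L+2\kappa(K,L)$. This proves \eqref{eq:tail}.

Next, for $\delta>0$,
\[
y^*_\sigma\leq\delta+KW_\sigma/N+\sum_iy^i_\sigma\Ind\{y^i_\sigma>\delta,\ \phi(X^i_\sigma)>K\}.
\]
By \eqref{eq:spine}, the $\E_R$-mean of the sum is the $\Q$-measure of the event that $Z_0\leq R$ and the spine satisfies both inequalities at time $\sigma$. By Markov's inequality this is at most $C/L+\kappa(K,L)/\delta$. Using \eqref{eq:maxW}, let $N$, $K$, $L$ and $1/\delta$ tend to infinity in that order. \qed

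\subsection{Proof of Part 2 of Theorem \ref{theo:char}}

Write $M=\gamma(F)$ and $D=W\gamma(F\cdot F)/N\geq0$, so that $\gamma^{(2)}(F,F)=M^2-D$. On $\{\rho<\rho'\}$ we have $|M_\rho|\leq R$. Optional stopping and \eqref{eq:compare} give
\[
\E_R\big[(M_{\rho'}-M_\rho)^2-D_{\rho'};\ \rho<\rho'\big]\leq4\E_R[\Gamma_{\rho'}(F)-\Gamma_\rho(F)].
\]
On this event write $M_{\rho'}-M_\rho=x+z$, where $x$ is the term of $M_{\rho'}$ coming from a particle of largest mass. By \eqref{eq:onejump}, $|x|\leq y^*_{\rho'}$, $|z|\leq2R$ and $D_{\rho'}-x^2\leq Ry^*_{\rho'}$. So the integrand on the left is at least $z^2-5Ry^*_{\rho'}$. The claim follows from the Cauchy-Schwarz inequality. \qed

\subsection{Proof of Part 3 of Theorem \ref{theo:char}}

By \eqref{eq:first}, we may discard $f\Ind_{\phi<1/K}$ for large $K$, and so assume that $f/\phi$ is bounded. After subtracting $\pi(f)\phi$ and rescaling, we may assume that $|f|\leq\phi$ and $\pi(f)=0$. Put $f_u=\Pt_uf$. Then $|f_u|\leq\phi$, and $\pi(|f_u|)\to0$ as $u\to\infty$.

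Let $F=f(X_t)\Ind_{\eta\in A}$ and $r=\lfloor t/2\rfloor$. By \eqref{eq:first}, $\E|\gamma_r(F)|\leq\E\gamma_r(|f_{t-r}|)\to0$. By Part 2 and \eqref{eq:supZ}, it remains to show that $\E_R[\Gamma_{t\wedge\sigma_R}(F)-\Gamma_{r\wedge\sigma_R}(F)]\to0$. We have $f_u^2\leq K|f_u|+\phi^2\Ind_{\phi>K}$. In view of \eqref{eq:tail}, \eqref{eq:W1} and \eqref{eq:onejump}, it suffices that
\begin{equation}\label{eq:cesaro}
\frac1N\sum_{r\leq j<t}\E\big[W_j\Ind_{Z_j\leq R}\,(S_j\wedge2R)\big]\to0,\qquad S_j:=\sup_{j\leq s\leq j'}\gamma_s(\Pt_{j'-s}|f_{t-j'}|),
\end{equation}
where $j'=(j+1)\wedge t$. Now $S_j$ is the supremum of a non-negative martingale of mean $\E\gamma_{j'}(|f_{t-j'}|)$. By \eqref{eq:first}, it tends to zero in probability as $j$ and $t-j$ tend to infinity, uniformly in $N$. So \eqref{eq:cesaro} follows from \eqref{eq:UI}. \qed

\subsection{Proof of Part 4 of Theorem \ref{theo:char}}

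Fix $K\geq1$ and put $\psi=\phi\,(\phi\wedge K)$. We claim that for integers $j=j_N\to\infty$ with $j<t_*$,
\begin{equation}\label{eq:window}
\sup_{j\leq s\leq j+1}\Big(|Z^A_s-Z^A_j|+|W_s-Z_j|+|\gamma^A_s(\psi)-\pi(\psi)Z^A_j|\Big)\to0\quad\text{in probability.}
\end{equation}
The first term is covered by Lemma \ref{lem:short}(2). The second tends to zero on any finite grid by Part 3, and hence uniformly, because $e^{-\lambda s}W_s$ is monotone.

For the third, divide $[j,j+1]$ into intervals $[r,r+\delta]$. On each of them, let $F^+$ and $F^-$ be $\phi(X_{r+\delta})\Ind_{\eta\in A}$ times, respectively, the supremum and the infimum of $\phi(X_u)\wedge K$ over the interval. Then $\gamma_s(F^-)\leq\gamma^A_s(\psi)\leq\gamma_s(F^+)$ there. Also $\gamma_r(F^\pm)=\gamma^A_r(f^\pm_\delta)$ for functions $0\leq f^\pm_\delta\leq K\phi$ not depending on $r$. By Lemma \ref{lem:short}(2) and Part 3, $\gamma_s(F^\pm)-\pi(f^\pm_\delta)Z^A_j\to0$ in probability, uniformly on the interval. Right-continuity of $\phi(X_u)$ gives $\pi(f^\pm_\delta)\to\pi(\psi)$ as $\delta\to0$. This proves \eqref{eq:window}.

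By definition,
\[
\Lambda^{ab}_s=\frac N{N^2-1}\int_0^s\Big[\Big(2+\frac1N\Big)\delta_{ab}W\gamma^{A_a}(\phi^2)-Z^aZ^b\Big]dJ.
\]
Replace $\phi^2$ by $\psi$, and $Z^aZ^b$ by $(Z^aZ^b)\wedge(2KRW)$. At killing times up to $\sigma_R$,
\[
Z^aZ^b\leq W\gamma(\phi^2)\leq2KRW+W\gamma(\phi^2\Ind_{\phi>K}),
\]
so both errors are controlled by \eqref{eq:tail}. After these replacements, the integral over $(j,j+1]\cap(0,\sigma_R]$ is bounded by $C_{K,R}W_j\Ind_{Z_j\leq R}$. This is uniformly integrable by \eqref{eq:UI}. An incomplete last interval is negligible by \eqref{eq:maxW}.

Consider a complete interval $(j,j+1]$ with $j\to\infty$. By \eqref{eq:W2} and \eqref{eq:window}, $\int_j^{j+1}W\,dJ-\lambda Z_j\to0$. Hence the integral over this interval differs from
\[
2\lambda\pi(\psi)\delta_{ab}Z_jZ^a_j-\lambda Z^a_jZ^b_j
\]
by $o(1)$ in probability. For the second term, we use that $Z^a_sZ^b_s/W_s-Z^a_jZ^b_j/Z_j\to0$ uniformly on $\{\eps\leq Z_j\leq R\}$. On $\{Z_j<\eps\}$, that term and its claimed limit are both at most $C_{K,R}\eps+o(1)$. Sum over $j$, divide by $N$, and let $N\to\infty$ and then $K\to\infty$. \qed

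\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Put $\varsigma^2:=\Theta-\lambda$, which is at least $\lambda$. We first treat finitely many colours.

\begin{prop}\label{prop:finite}
Let $(A_a)$ be a finite partition of $\K$ into $\nu^0$-continuity sets. Then, in distribution in the Skorokhod space over $[0,T]$,
\[
\Big((\Y_{Nt}(A_a))_a,\ Z_{Nt}/Z_0\Big)\to\Big((\nu_t(A_a))_a,\ e^{-\varsigma B_t-\varsigma^2t/2}\Big).
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:finite}}

Let $\rho\leq\sigma_R$ be a stopping time and $\rho'=(\rho+\delta N)\wedge\sigma_R$. By \eqref{eq:compare} and Theorem \ref{theo:char}(4),
\[
\E_R[\Gamma_{\rho'}(F^a)-\Gamma_\rho(F^a)]\leq\Theta R^2\delta+o(1).
\]
Theorem \ref{theo:char}(2), \eqref{eq:supZ} and Aldous' criterion \cite{Aldous} show that $(Z^a_{Nt})_a$ is tight. Its jumps are bounded by a multiple of $\sup_{s\leq t_*}y^*_s$, which tends to zero in probability by Theorem \ref{theo:char}(1). So every subsequential limit $(z^a)$ is continuous. Put $z=\sum_az^a$. Then $z_0>0$ by Condition \ref{cond:init}(i), and $z^a_0=z_0\nu^0(A_a)$.

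On $\{Z_0\leq R\}$, the processes $Z^a$ and $\gamma^{(2)}(F^a,F^b)-\Lambda^{ab}$, stopped at $\sigma_R$, are martingales. They are uniformly integrable in $N$ by Theorem \ref{theo:char}(1) and (4), since $Z^a\leq R+y^*$ and $\gamma^{(2)}(F^a,F^b)\leq2R(R+y^*)$. Also $|\gamma^{(2)}(F^a,F^b)-Z^aZ^b|\leq y^*Z\to0$ in probability. For all but countably many $R$, stopping at level $R$ is almost surely continuous at the limit. We conclude that the $z^a$ are continuous local martingales with
\[
d\langle z^a,z^b\rangle=(\Theta\delta_{ab}zz^a-\lambda z^az^b)\,dt.
\]
Summing gives $d\langle z^a,z\rangle=\varsigma^2z^az\,dt$ and $d\langle z\rangle=\varsigma^2z^2dt$. So $z_t=z_0e^{-\varsigma B_t-\varsigma^2t/2}$ for a Brownian motion $B$. By It\^o's formula, the $p_a=z^a/z$ are martingales with
\[
d\langle p_a,p_b\rangle=\Theta p_a(\delta_{ab}-p_b)\,dt,\qquad\langle p_a,B\rangle=0.
\]
The Wright-Fisher generator preserves polynomials of bounded degree. These relations therefore determine the conditional mean of $g(p_t)e^{iu(B_t-B_s)}$ given the past at time $s$, for every polynomial $g$. So the law of $(p,B)$ is unique, and is that of a Wright-Fisher diffusion and an independent Brownian motion. \qed

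\subsection{Proof of Part 1}

We return to the original origin of time. By Proposition \ref{prop:finite} and Condition \ref{cond:init}(i), $\inf_{s\leq NT}Z_s$ is bounded away from zero in probability as $N\to\infty$. Since $Z=0$ from time $\tau_\infty$ on, $\Pm(\tau_\infty>NT)\to1$.

The maximal inequality gives $\Pm(\sup_sZ^A_s/Z_0>\delta)\leq\E[\Y_0(A)]/\delta$, and the measures $\E\Y_0$ are tight. Hence, with probability as close to one as we wish, $(\Y_s)_{s\leq NT}$ stays in a fixed weakly compact set. Finitely many functions in $C_b(\K)$ can be approximated uniformly by simple functions over a common partition into $\nu^0$-continuity sets. So Proposition \ref{prop:finite} and Jakubowski's tightness criterion \cite{Jak} give $\Y_{N\cdot}\to\nu$ for the metric $d_w$, jointly with the limit of $Z_{N\cdot}/Z_0$.

To pass to $d_a$, put $I_\eps(\mu):=\mu^{\otimes2}(\Psi_\eps\Ind_{x\neq y})$. Treating scales above and below $\eps\leq1$ separately gives
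\begin{equation}\label{eq:atomic}
d_a(\mu,\mu')\leq(1+2/\eps)\,d_w(\mu,\mu')+I_\eps(\mu)+I_\eps(\mu').
\end{equation}
By Lemma \ref{lem:mart} and \eqref{eq:compare}, $Z^AZ^{A'}$ is a supermartingale given $\F_0$ when $A$ and $A'$ are disjoint. Summing over pairs of distinct initial colours shows that $Z_s^2I_\eps(\Y_s)$ is a supermartingale given $\F_0$. Moreover $I_\eps(\Y_0)\leq I_\eps(\nu^0)+2d_a(\Y_0,\nu^0)$, and $I_\eps(\nu^0)\to0$ as $\eps\to0$. Therefore
\begin{equation}\label{eq:I}
\lim_{\eps\to0}\limsup_{N\to\infty}\Pm\Big(\sup_{s\leq NT}I_\eps(\Y_s)>\delta\Big)=0\quad\text{for all }\delta>0.
\end{equation}
The same bound holds for $\nu$, because $I_\eps$ is weakly lower semicontinuous. Part 1 follows from \eqref{eq:atomic} and Skorokhod's representation theorem.

\subsection{Proof of Part 2}

Let $s=s_N\to\infty$ with $s\leq NT$. Theorem \ref{theo:char}(3) and the lower bound on $Z$ give, in probability,
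\begin{equation}\label{eq:close}
W_s/Z_s\to1,\qquad\chi_s(A)-\Y_s(A)\to0,\qquad m_s(\phi<1/K)\to\pi(\phi<1/K),
\end{equation}
for all Borel $A$ and all $K$. Take a compact set carrying most of the mass of $\Y_s$, and cover it by finitely many disjoint sets of small diameter. The second limit then gives $d_w(\chi_s,\Y_s)\to0$. Separating off the particles with $\phi<1/K$ gives
\[
I_\eps(\chi_s)\leq(KZ_s/W_s)^2I_\eps(\Y_s)+2m_s(\phi<1/K).
\]
So $d_a(\chi_s,\Y_s)\to0$ in probability, by \eqref{eq:atomic} and \eqref{eq:I}. Finally, the definition of $W$ gives
\[
J_s=(\lambda s-\log W_s)\Big(1-\frac1{2N}+O(N^{-2})\Big),\qquad\text{so}\quad\hat J^N_s=-\frac{\lambda s}{2N}-\log\frac{Z_s}{Z_0}+o(1).
\]
Since $(\varsigma^2-\lambda)/2=\Theta/2-\lambda$, Part 2 follows from the joint convergence proved for Part 1.

\subsection{Proof of Part 3}

Here $\phi$ is bounded. Fix $\delta>0$, a bounded $f$, a Borel set $A$ and $\eps\leq1/4$. Choose a positive multiple $u$ of $\delta$ with $\|\Pt_uf-\pi(f)\phi\|_\infty\leq\eps$ and $\|h_u-\phi\|_\infty\leq\eps$.

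The martingale $\gamma^A_r(\Pt_{s+u-r}f)$, $r\in[s,s+u]$, has jumps of size $O(W_s/N)$. Apply Lemma \ref{lem:short}(1) at time $s$, and again when the martingale has first moved by $\eps W_s/3$. This shows that it moves by more than $\eps W_s$ with probability $O(N^{-2})$. So with probability tending to one, for all multiples $s\leq NT$ of $\delta$,
\[
|\gamma^A_{s+u}(f)-\pi(f)Z^A_s|\leq2\eps W_s,\qquad|W_{s+u}-Z_s|\leq2\eps W_s.
\]
Iterating the second inequality gives $W_s\leq2\sup_rZ_r+2^{-\lfloor s/u\rfloor}e^{\lambda u}$. Also $\sup_{s\leq NT}|Z^A_{s+u}-Z^A_s|\to0$ in probability, since the proof that $Z^A_{N\cdot}$ is tight with continuous limits applies to every Borel $A$. As $\eps$ is arbitrary, \eqref{eq:close} holds uniformly over the multiples of $\delta$ in $[NT'/2,NT]$.

In particular, $J$ increases by at most $\lambda\delta+o(1)$ between consecutive grid points, uniformly. Over such an interval, $\sup_A|\chi_s(A)-\chi_{s'}(A)|$ is bounded by the increment of $J$. Letting $\delta\to0$, we see that the approximations in the proof of Part 2 hold uniformly on $[NT',NT]$. This concludes the proof of Theorem \ref{theo:main}. \qed

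\section{Proof of Theorem \ref{theo:sharp}}\label{sec:sharp}

\subsection{The driving process}

Increasing $q$ slightly, we may assume $q>1$. Since $(p-1)(q-1)<1$, there are integers $m\geq2$ and $k$ with
\begin{equation}\label{eq:mk}
m(p-2)+2\leq k,\qquad(q-1)k+q+2\leq m(2-q).
\end{equation}
Let $n$ range over a rapidly increasing sequence of integers, with $\sum1/n$ small. Constants $c,C>0$ below depend only on $p,q,m,k$. For each $n$ put
\[
N=n^{m+k},\quad a=n^m,\quad g=n^{k+1},\quad b=n/N,\qquad\text{so that}\quad ag/N=n,\quad a/N=n^{-k}.
\]

The \emph{track} $G_n$ consists of $k+1$ disjoint closed segments. The first $k$ have length $\log(ag)$, and the last has length $\log a$. The space $E$ is the disjoint union of the tracks and a point $o$. Put $v(o)=1$, and $v=ae^{-x}$ at distance $x$ from the left end of a segment of $G_n$.

Define a conservative process $\xi$ as follows. From $o$ it jumps to the start of $G_n$ at rate $b$. It moves along each segment at unit speed. At the right end it waits for an exponential time of mean one, and then jumps to the start of the next segment, or to $o$ after the last.

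Let $X$ be $\xi$ killed at rate one while at rest, and also killed with probability $1-v(x)/v(x')$ at each jump $x\to x'$. Its killing rate is at most $2$, and with $\lambda=1$,
\[
\Pt_tf(x)=v(x)\,\E_x[(f/v)(\xi_t)].
\]
The process $\xi$ regenerates at $o$ and converges in total variation to its stationary law $\beta$. On $G_n$, this law has density $b\beta(o)$, and atoms of mass $b\beta(o)$ at the right ends. By \eqref{eq:mk},
\begin{equation}\label{eq:sums}
\int_{G_n}v^{p-1}d\beta\leq Cba^{p-1}\leq\frac Cn,\qquad\int_{G_n}\Big(\frac1v+g^qv^{q-1}\Big)d\beta\leq Cbg^qa^{q-1}\leq\frac Cn.
\end{equation}
So Condition \ref{cond:X} holds with $\phi=\beta(1/v)\,v$ and $\pi=\beta/\phi$, and $\phi\in L^p(\pi)$. Moreover $\pi(|\phi-1|)\leq C\sum1/n$. We may assume that $\pi(o)$ and $\beta(1/v)$ lie in $[1/2,2]$.

Since $\pi(h_t)=1$, we have $h_t(o)\leq2$. Let $\zeta$ be the time that $\xi$ takes to cross $G_n$, so that $\E\zeta\leq C\log n$. Splitting at the return to $o$ gives
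\begin{equation}\label{eq:h}
h_t\leq v\,\big(2+g\Pm(\zeta>t)\big)\ \text{ on }G_n,\qquad h_t\leq3v\ \text{ on its last segment.}
\end{equation}
Thus $h_*\leq3gv$ on $G_n$, and $h_*\in L^q(\pi)$ by \eqref{eq:sums}.

Let $M$ bound $\phi$ and $h_*$ on $o$ and on the tracks preceding $G_n$. We choose the sequence so that $M/n\to0$, and so that the total rate at which $\xi$ enters the tracks following $G_n$ is $o(1/N)$.

Fix $\theta\in(0,1)$, and run the $N$-particle system up to the horizon $t=t_*=\lceil\theta N/n\rceil$. Then $bt\to\theta$, $t\to\infty$ and $t/N\to0$. All estimates below are for large $n$. Under $\Q$, the spine is the stationary process $\xi$, with an independent fair colour. Define two events:
\begin{itemize}
\item $\mathcal A_0$: the spine avoids $G_n$ and all later tracks during $[0,t]$;
\item $\mathcal A_1$: the spine has colour $0$, starts at $o$ and avoids the later tracks; it enters $G_n$ exactly once, does so before time $t/2$, and waits at most one unit of time at each right end of $G_n$.
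\end{itemize}
The spine spends most of its time at $o$, from where it enters $G_n$ at rate $b$. Hence $\Q(\mathcal A_0^c)\leq2\theta$ and $\Q(\mathcal A_1)\geq c\theta$.

\subsection{An upper bound along the spine}

Let $y_s=W_s\phi(\xi_s)/N$ be the mass of the spine, and put $\Xi:=\Q[y_t+\int_0^ty\,dJ\mid\xi]$.

\begin{lem}\label{lem:upper}
We have $\Xi\leq CM/n$ on $\mathcal A_0$, and $\Xi\leq C$ on $\mathcal A_1$.
\end{lem}

\begin{proof}
On $\mathcal A_1$, let $s_1<\dots<s_{k+1}$ be the entrance times into the segments of $G_n$, and let $r_i=\lceil s_i\rceil-1$. Along a segment $e^sv(\xi_s)$ is constant, and during the wait it grows by a factor of at most $e$. So the integral of $y\,dJ$ over the stay in segment $i$ is at most $ey_{s_i}\leq Cn^{-k}W_{r_i}$.

Put $w(r)=\Q[W_r\mid\xi]$. The initial particles are independent, so $\Q[\gamma_0^-(h_r)\mid\xi]\leq1$. Lemma \ref{lem:volterra}, \eqref{eq:W1} and \eqref{eq:h} give, for integers $r\leq t$,
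\[
w(r)\leq2+\frac{CM}N\sum_{j<r}w(j)+C\sum_{i:\,r_i<r}\Big(n^{-k}+n\Ind_{i\leq k}\Pm(\zeta>r-s_{k+1})\Big)w(r_i).
\]
As long as the second term is at most one, induction on $i$ gives
\[
w(r_i)\leq Cn^{i-1},\qquad w(r)\leq C+Cn^k\Ind_{r>r_1}\Pm(\zeta>r-s_{k+1}).
\]
The last bound sums over $r\leq t$ to at most $Ct+Cn^k\log n\leq CN/n$. By induction on $r$, the second term therefore stays below $CM/n\leq1$. It follows that
\[
\Xi\leq\frac{CM}N\sum_{r\leq t}w(r)+Cn^{-k}\sum_{i\leq k+1}w(r_i)\leq C.
\]
On $\mathcal A_0$ the same argument applies without the sums over $i$.
\end{proof}

If $F$ is bounded and $|F|\leq\phi(X_t)\Ind_{\mathcal A}$, then Lemma \ref{lem:mart}, \eqref{eq:compare}, \eqref{eq:spine} and the initial independence give
\[
\E[\gamma_t(F)^2]\leq(\E\gamma_0(F))^2+4\Q[\Xi;\mathcal A].
\]
Put
\[
U:=\gamma_t\big((-1)^\eta\phi(X_t)\Ind_{\mathcal A_0}\big),\qquad V:=\gamma_t\big(\phi(X_t)\Ind_{\mathcal A_1}\big),\qquad S^\ell_s:=\gamma_s\big(\phi(X_t)\Ind_{\mathcal A_0^c}\Ind_{\eta=\ell}\big).
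\]
By Lemma \ref{lem:upper},
\begin{equation}\label{eq:UV}
Z^{\{0\}}_t-Z^{\{1\}}_t=U+S^0_t-S^1_t,\qquad\E U^2\to0,\qquad\E V^2\leq C\theta.
\end{equation}

\subsection{A lower bound along the spine}

\begin{lem}\label{lem:lower}
There is $\delta>0$, depending only on $p,q,m,k$, such that $\Pm(S^0_t\geq2\delta)\geq c\theta$.
\end{lem}

\begin{proof}
Let $\alpha\in(0,1)$ and $\delta=\alpha^{k+2}/4$. We remove from $\mathcal A_1$ three sets, each of $\Q$-measure at most $C\alpha\theta$.

First, a particle at $o$ enters $G_n$ at rate $b/a$, and then has mass at most $2Wa/N$. So the expected total mass of the entries made while $W<\alpha$ is at most $2\alpha bt$. By \eqref{eq:spine}, we may assume that $W_{s_1}\geq\alpha$.

Secondly, suppose that a particle enters one of the first $k$ segments of $G_n$ with mass $y$. Its \emph{family} consists of those of its descendants, itself included, whose ancestral line has not left the segment since. Stop when the total mass of the family first falls below $\alpha y$. By \eqref{eq:spine}, the $\Q$-measure of the event that the spine belongs to the family at that time is at most $\alpha\E y$. Summed over all entrances before time $t$, this is $\alpha$ times the mean number of such entrances by $\xi$, which is at most $kbt$.

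We may thus assume that, just before time $s_{i+1}$, the family founded by the spine at time $s_i$ has mass at least $\alpha y_{s_i}$. All its members are then at the right end, where $v=1/g$, and there are at most $N$ of them. So $W_{s_{i+1}}/g\geq\alpha W_{s_i}a/N$, that is, $W_{s_{i+1}}\geq\alpha nW_{s_i}$ for $i\leq k$. Consequently
\[
S^0_{s_{k+1}}\geq y_{s_{k+1}}\geq\tfrac12\alpha^{k+1}n^ka/N=2\delta/\alpha.
\]

Thirdly, let $\mathcal H=\{\sup_sS^0_s\geq2\delta/\alpha\}$. By the maximal inequality,
\[
\Q(\mathcal A_1,\mathcal H,S^0_t<2\delta)\leq\E[S^0_t;\mathcal H,S^0_t<2\delta]\leq2\delta\Pm(\mathcal H)\leq\alpha\E S^0_t\leq\alpha\theta.
\]

For small $\alpha$, we conclude that $\E[V;S^0_t\geq2\delta]=\Q(\mathcal A_1,S^0_t\geq2\delta)\geq c\theta$. The lemma follows from the Cauchy-Schwarz inequality and \eqref{eq:UV}.
\end{proof}

\subsection{Conclusion of the proof}

The functionals defining $S^0$ and $S^1$ are supported on different colours. So Lemma \ref{lem:mart}, \eqref{eq:compare} and the initial independence give $\E[S^0_tS^1_t]\leq\E S^0_0\,\E S^1_0\leq\theta^2$. By Lemma \ref{lem:lower},
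\[
\Pm(S^0_t\geq2\delta,\ S^1_t<\delta)\geq c\theta-\theta^2/(2\delta^2).
\]
Fix $\theta$ so that the right side is positive. By \eqref{eq:UV}, there is $c_1>0$ with $\Pm(Z^{\{0\}}_t-Z^{\{1\}}_t\geq\delta/2)\geq c_1$ for large $n$.

Neither $c_1$ nor $\delta$ depends on the sequence of $n$, so we may choose that sequence with $\pi(|\phi-1|)\leq c_1\delta/16$. Now
\[
\big|Z^{\{0\}}_t-Z^{\{1\}}_t-W_t\big(\chi_t(\{0\})-\chi_t(\{1\})\big)\big|\leq\gamma_t(|\phi-1|).
\]
Since $\E\gamma_t=\pi$, the right side exceeds $\delta/4$ with probability at most $c_1/4$. Likewise $\Pm(W_t>4/c_1)\leq c_1/4$. Therefore
\[
\Pm\big(\chi_t(\{0\})-\chi_t(\{1\})\geq c_1\delta/16\big)\geq c_1/2.
\]
This proves Theorem \ref{theo:sharp}, with $s_N=t$. \qed

\appendix
\section{Proof of Corollary \ref{cor:examples}}

\emph{Part 1.} By \cite[Theorem 2.1 and Proposition 2.3]{CV}, the hypothesis implies that $\pi$ is a QSD, and that $h_t$ converges uniformly to a bounded positive eigenfunction $\phi$ with $\pi(\phi)=1$. Hence $\sup_x\|\delta_x\Pt_t-\phi(x)\pi\|_{\mathrm{TV}}\to0$. This gives (A), Conditions \ref{cond:X}(ii) and \ref{cond:init}(ii), and uniform convergence in \eqref{eq:mixing}.

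\medskip\noindent
\emph{Part 2.} The exit time has no atoms, so Condition \ref{cond:X}(i) holds. The Dirichlet heat kernel is symmetric, positive and at most $Ct^{-d/2}$. So a QSD has $\lambda>0$ and a bounded continuous positive density $\varpi$, with $\Pt_t\varpi=\varpi$. In particular $\varpi\in L^2(D)$, and $\phi=\varpi/\|\varpi\|_2^2$ satisfies (A).

A positive $L^2$ eigenfunction of a self-adjoint positivity improving semigroup is its ground state, and is simple. The spectral theorem then gives $\Pt_tf\to\pi(f)\phi$ in $L^2(D)$, and hence in $L^1(\pi)$, for $f\in L^2(D)$. By density, \eqref{eq:mixing} follows.

On a compact subset of $D$ with positive volume, the parabolic Harnack inequality gives $\Pt_1f(x)\leq C\Pt_2f(x')$ for all $f\geq0$. Integrating in $x'$ against $\pi$ gives $\delta_x\Pt_1\leq C\pi$. This is Condition \ref{cond:init}(ii) with $\eps=0$. Condition \ref{cond:init}(i) holds because $\phi$ is bounded below on the compact set.

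If $D$ has finite volume, the semigroup is Hilbert-Schmidt and its ground state is integrable, so a QSD exists. Since $\Pt_1$ maps $L^2$ boundedly into bounded functions, the convergence in \eqref{eq:mixing} is uniform. For the same reason the kernel of $\Pt_t$ is bounded, uniformly in $t\geq2$. Hence, for every initial law $\mu$ and $\delta>0$,
\[
\mu\Pt_t(A)\leq C|A|\leq C\delta^{-1}\pi(A)+C|\{\varpi<\delta\}|,
\]
which gives Condition \ref{cond:init}(ii).

\medskip\noindent
\emph{Part 3.} Conditions \ref{cond:X} and \ref{cond:init} follow from the same spectral and Harnack arguments, in $L^2(\mathfrak m)$. Couple two copies of $X$ so that they merge on meeting. This shows that $h_t$ is non-decreasing, and hence so is its limit $\phi$. The $Q$-process $\xi$ is also a continuous strong Markov process on the half-line, so the same coupling shows that $h_t(x)/\phi(x)=\E_x[1/\phi(\xi_t)]$ is non-increasing in $x$. Since $\pi(h_t)=1$, we have $h_t(1)\leq1/\pi([1,\infty))$. Therefore
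\[
h_*\leq\frac{\max(1,\phi/\phi(1))}{\pi([1,\infty))},
\]
and $\Theta<\infty$ implies (B) with $p=q=2$. \qed

\end{document}
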